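\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\DD}{{\mathcal{D}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\newcommand{\head}[1]{\par\vspace{1ex}\noindent\textbf{#1}}
\newcommand{\pf}{\par\noindent\textit{Proof}: }

\begin{document}

\title{A Duality Theorem for Capacity-Achieving Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With every binary memoryless symmetric channel $W$ we associate an explicit classical channel $W^*$ of complementary capacity. For every binary linear code $\CC$, the dual code $\CC^\perp$ is shown to be at least as close to capacity on $W^*$ as $\CC$ is on $W$. Earlier results of this kind required either an erasure channel or a dual channel with quantum outputs.

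It follows, with the help of an inequality between entropy and mean-square error, that the dual of any high-rate code that achieves capacity on a binary symmetric channel approaches capacity on every symmetric channel, with a relative loss that vanishes as the rate tends to 1. Finally, for codes whose weight distributions certify that they achieve capacity, the MacWilliams identities yield the exact worst-case threshold of the dual code. It equals the Shannon limit if and only if the rate is at least $0.592\ldots$ bits per symbol.
\end{abstract}

\section{Introduction}

A linear code $\CC$ determines its dual $\CC^\perp$, and many of its properties pass to the dual in a simple way. The MacWilliams identities do this for weight distributions \cite{MS77}. Forney \cite{F11} has shown how such identities extend to codes on graphs. His motivating question, which goes back to Shearer and McEliece \cite{SM77}, is whether the \emph{performance} of $\CC^\perp$ can be inferred from that of $\CC$.

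The basic measure of the performance of a long code is its distance from channel capacity. For the binary erasure channel (BEC), the question has a complete answer. The equivocation of $\CC$ at erasure probability $\epsilon$ determines that of $\CC^\perp$ at $1-\epsilon$, so one code achieves capacity if and only if the other does \cite{AKB04}; see also \cite{MY03}.

Renes \cite{R18} has extended this duality to general channels, but his dual channels have quantum outputs. The dual of a binary symmetric channel (BSC), for instance, is a pure-state channel \cite{R18,RP21}. Measuring its outputs one at a time loses capacity, so this does not directly yield a capacity-achieving code for a classical channel.

The known classical route passes through the BEC. A code that achieves capacity on a BSC does so on a BEC \cite{S11}, and therefore so does its dual. Erasure performance in turn gives a guarantee on other channels \cite{Sa20,HSS21}, whose sharp form was recently found in \cite{SB26}. However, when $\CC$ has high rate, this guarantee for $\CC^\perp$ on a BSC requires the capacity to exceed the rate by a factor of about $1/\ln 2\approx 1.44$.

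In Section 2, we define a classical dual $W^*$ of any binary memoryless symmetric (BMS) channel $W$. The capacities of $W$ and $W^*$ add up to one bit.

In Section 3, we prove our main result. For every linear code $\CC$ of length $n$, the equivocation of $\CC^\perp$ on $W^*$ is at most the amount by which the mutual information of $\CC$ on $W$ falls short of $n$ times the capacity. Thus \emph{if $\CC$ achieves capacity on $W$, then $\CC^\perp$ achieves capacity on $W^*$}. Nothing is assumed about rate, symmetry or distance.

In Section 4, we show that at high rates $W^*$ may be replaced by an arbitrary channel at little cost. If $\CC$ achieves capacity on $\BSC(p)$, $p\le 0.01$, then $\CC^\perp$ is decodable on every BMS channel whose capacity exceeds its rate by a factor of $1+3/\ln(1/p)$.

In Section 5, we put both codes on a BSC, and assume that the weight distribution of $\CC$ certifies that it achieves capacity. We then find exactly what can be guaranteed for $\CC^\perp$. Above a critical rate, duality preserves capacity. Whether this last statement holds without the assumption on the weight distribution is left open.

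\section{Codes, Channels and Dual Channels}

All codes are binary and linear. When convenient we write bits as $\pm1$, so that a code is a group under componentwise multiplication. Logarithms are natural, and rates are in nats unless stated otherwise. The binary entropy function is denoted by $h$, and $|x|$ denotes the Hamming weight of a binary word $x$.

\subsection{Symmetric channels}

Every BMS channel $W$ is equivalent to a BSC with a random crossover probability $(1-\Theta)/2$, where the \emph{reliability} $\Theta\in[0,1]$ is independent of the input and is known to the receiver. We write $\mu_j(W)=\E\,\Theta^{2j}$.

A bit with mean $m\in[-1,1]$ has entropy
$$
h_m=h\Bigl(\frac{1-m}{2}\Bigr)=\sum_{j\ge1}a_j(1-m^{2j}),\qquad a_j=\frac{1}{2j(2j-1)}.
$$
If this bit is sent over $W$, then the mutual information is
\begin{equation}\label{Im}
I_m(W)=\E\,[h_{m\Theta}-h_\Theta]=\sum_{j\ge1}a_j\,\mu_j(W)\,(1-m^{2j}).
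\end{equation}
The capacity is $I(W)=I_0(W)$. From (\ref{Im}),
\begin{equation}\label{Ilow}
I_m(W)\ge I(W)(1-m^2).
\end{equation}

\subsection{Equivocation and capacity}

Let a uniformly chosen word $X$ of a length-$n$ code $\CC$ be sent over $W$, with output $Y$. The \emph{equivocation} and the \emph{deficit} of $\CC$ are the nonnegative quantities
$$
H(\CC|W)=H(X|Y),\qquad D(\CC|W)=nI(W)-I(X;Y).
$$
Their difference depends only on the rate:
\begin{equation}\label{diff}
D(\CC|W)-H(\CC|W)=nI(W)-\ln|\CC|.
\end{equation}
Let $Z$ be the error pattern and $\mathbf\Theta$ the vector of reliabilities. The receiver learns the coset $Z+\CC$, so $H(\CC|W)=H(Z|\mathbf\Theta)-H(Z+\CC\,|\,\mathbf\Theta)$. Hence
\begin{equation}\label{synd}
D(\CC|W)=\ln|\CC^\perp|-H(Z+\CC\,|\,\mathbf\Theta).
\end{equation}

We say that a sequence of codes is \emph{decodable} on $W$ if $H(\CC|W)=o(n)$, and that it \emph{achieves capacity} on $W$ if moreover its rate tends to $I(W)$. Equivalently, it achieves capacity if both the equivocation and the deficit are $o(n)$.

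These are essentially the usual notions for bitwise decoding. Vanishing bit error probability implies decodability, by Fano's inequality. Conversely, let $F(u)$ be the equivocation when each bit is also revealed independently with probability $1-e^{-u}$. By the chain rule,
\begin{equation}\label{pin}
F'(u)=-\sum_{i=1}^n H(X_i\mid Y,\text{ revealed bits}).
\end{equation}
The sum is nonincreasing in $u$, so it is at most $F(0)/u$. Thus decodability implies vanishing bit error probability after an arbitrarily small improvement of the channel.\footnote{Block error probability is unsuitable here, even on the BEC: appending a zero coordinate to $\CC$ puts a word of weight 1 into $\CC^\perp$ \cite{K26}.}

We will also use the following standard fact \cite{KM77}.

\head{More capable channels}. If $I_m(V)\ge I_m(V')$ for all $m$, then $H(\CC|V)\le H(\CC|V')$ for every code $\CC$.
\pf Replace $V'$ by $V$ in one coordinate at a time, and condition on the outputs in the other coordinates. \qed

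\subsection{The dual channel}

Let $W$ have reliability $\Theta$, and let $U$ be independent and uniform on $(0,1)$. The \emph{dual channel} $W^*$ is the BMS channel whose reliability, given $\Theta$ and $U$, is
$$
\Theta^*=\begin{cases}
1, & \text{with probability } 1-\Theta^2;\\[1ex]
U\sqrt{\dfrac{1-\Theta^2}{1-\Theta^2U^2}}, & \text{with probability } \Theta^2.
\end{cases}
$$

\head{Example 1} (erasure channel). If $\Theta\in\{0,1\}$, then $\Theta^*=1-\Theta$. Thus the dual of a BEC with erasure probability $\epsilon$ is a BEC with erasure probability $1-\epsilon$. \qed

\head{Example 2} (binary symmetric channel). Let $W=\BSC(p)$ with $0<p\le\half$, and put $\bar p=1-p$ and $\theta=1-2p$. Let $g(v)=(1-\theta^2)/(v^2-\theta^2)$. With $U=1/v$, the moments of $W^*$ are
$$
\mu_j^*=1-\theta^2+\theta^2\int_1^\infty \frac{g^j}{v^2}\,dv=(2j-1)\int_1^\infty g^j\,dv .
$$
The second equality holds because $(v^2-\theta^2)g^j/v$ has derivative $(\theta^2/v^2+1-2j)g^j$. Setting $v=1+2u$ gives
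\begin{equation}\label{mom}
\mu_j^*=2(2j-1)\int_0^\infty\frac{du}{(1+u/p)^j(1+u/\bar p)^j}.
\end{equation}
The capacity is
$$
I(W^*)=\int_1^\infty\sum_{j\ge1}\frac{g^j}{2j}\,dv=\frac12\int_1^\infty\ln\frac{v^2-\theta^2}{v^2-1}\,dv=h(p).
$$
The channel $W^*$ reveals its input with probability $4p\bar p$. As $p\to0$, these noiseless outputs account for a vanishing fraction of its capacity. \qed

Averaging over $\Theta$, we find that every BMS channel satisfies
$$
I(W)+I(W^*)=\ln 2 .
$$
Note that $W^{**}$ differs from $W$ in general.

The definition comes from quantum information theory. Frenkel's integral formula \cite{Fr23} associates with two quantum states a pair of classical distributions with the same relative entropy; see also \cite{BHT25,LHC25}. Our $W^*$ is the result of applying this construction to Renes' dual of $W$. The construction concerns a single channel use and does not respect tensor products. The work of the next section is to compare $n$ uses.

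\section{Duality}

We will express both $D(\CC|W)$ and $H(\CC^\perp|W^*)$ through the eigenvalues of matrices indexed by $\CC^\perp$, and then pass from one to the other a coordinate at a time. Only finite real matrices are needed.

\subsection{Entropy of matrices}

For a positive semidefinite matrix $A$ with diagonal part $\diag A$, define
$$
S(A)=-\Tr A\ln A,\qquad \Gamma(A)=S(\diag A)-S(A).
$$
(The latter is known as the relative entropy of coherence.) We have $\Gamma(\lambda A)=\lambda\Gamma(A)$ for $\lambda\ge0$, and $S(MM^T)=S(M^TM)$ for any rectangular matrix $M$.

\head{Entropy expansion}. If $A+B$ and $A-B$ are positive semidefinite, then
\begin{equation}\label{exp}
S(A)-\half S(A+B)-\half S(A-B)=\sum_{j\ge1}\frac1{2j}\int_0^\infty\Tr\bigl[(B(A+u)^{-1})^{2j}\bigr]\,du .
\end{equation}
\pf As $L\to\infty$,
$$
\int_0^L\ln(\lambda+u)\,du=L\ln L-L+\lambda(1+\ln L)-\lambda\ln\lambda+o(1).
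$$
Apply this to the eigenvalues of $A$ and $A\pm B$. The constant and linear terms cancel, so the left side of (\ref{exp}) is the integral over $u>0$ of
$$
\ln\det(A+u)-\half\ln\det(A+B+u)-\half\ln\det(A-B+u)=-\half\ln\det(I-N^2),
$$
where $N=(A+u)^{-1/2}B(A+u)^{-1/2}$ is symmetric with norm less than 1. Expand the logarithm; all terms are nonnegative. \qed

Trace integrals of this form also appear in \cite{BHT25}.

\subsection{Observation and damping}

Let $\rho$ be positive semidefinite with trace 1, and let $J$ be a diagonal matrix with diagonal entries $\pm1$. Put
$$
\Delta=\rho^{1/2}J\rho^{1/2},\qquad R_u=\rho(\rho+u)^{-1}\quad(u>0).
$$
We compute the effect on $\Gamma(\rho)$ of two operations.

\emph{Observation} with reliability $s\in[0,1]$ replaces $\rho$ by the two matrices $\rho_\pm=M_\pm\rho M_\pm$, where $M_\pm=((I\pm sJ)/2)^{1/2}$. The matrix $\rho_\pm$ has the same eigenvalues as $(\rho\pm s\Delta)/2$. Therefore
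\begin{align*}
S(\diag\rho_+)+S(\diag\rho_-)&=S(\diag\rho)+h_s,\\
S(\rho_+)+S(\rho_-)&=\ln2+\half S(\rho+s\Delta)+\half S(\rho-s\Delta).
\end{align*}
By (\ref{exp}),
\begin{equation}\label{obs}
\Gamma(\rho_+)+\Gamma(\rho_-)=\Gamma(\rho)-(\ln2-h_s)+\sum_{j\ge1}\frac{s^{2j}}{2j}\int_0^\infty\Tr\bigl[(JR_u)^{2j}\bigr]\,du .
\end{equation}

\emph{Damping} with parameter $\theta=1-2p$ replaces $\rho$ by $\rho_\theta=\bar p\rho+pJ\rho J$. This multiplies an entry of $\rho$ by $\theta$ when $J$ has opposite signs on its row and column, and leaves the other entries unchanged. We have $\rho_\theta=MM^T$ for $M=[\,\sqrt{\bar p}\,\rho^{1/2}\;\;\sqrt p\,J\rho^{1/2}\,]$. Also $M^TM=A+B$, where
$$
A=\begin{bmatrix}\bar p\rho&0\\0&p\rho\end{bmatrix},\qquad
B=\sqrt{p\bar p}\begin{bmatrix}0&\Delta\\ \Delta&0\end{bmatrix}.
$$
Now $A-B$ is similar to $A+B$, and $S(A)=S(\rho)+h(p)$. Thus for $0<p\le\half$, (\ref{exp}) gives
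\begin{equation}\label{damp}
\Gamma(\rho_\theta)=\Gamma(\rho)-h(p)+\sum_{j\ge1}\frac1{j}\int_0^\infty\Tr\bigl[(JR_{u/p}JR_{u/\bar p})^{j}\bigr]\,du .
\end{equation}

\subsection{A trace inequality}

The two series may be compared term by term.

\head{Trace inequality}. Let $a,b>0$, and let $j$ be a positive integer. Let $v=\beta a+(1-\beta)b$, where $\beta\in(0,1)$ is random with density proportional to $\beta^{j-1}(1-\beta)^{j-1}$. Then
$$
\E\,\Tr\bigl[(JR_v)^{2j}\bigr]\le\Tr\bigl[(JR_aJR_b)^j\bigr].
$$
\pf We use two standard inequalities \cite{Bh97}. By H\"older's inequality, $\Tr[M^{2j}]\le\Tr[(MM^T)^j]$ for every real square matrix $M$. By the Lieb--Thirring inequality, $\Tr[(PAP)^j]\le\Tr[P^{2j}A^j]$ for positive semidefinite $P$ and $A$.

Define
$$
T=(R_aR_b)^{1/2},\qquad Q=T^{1/2}JT^{1/2},\qquad P=\bigl((\rho+a)(\rho+b)\bigr)^{1/2}(\rho+v)^{-1}.
$$
Only $P$ is random. The beta integral (Feynman's parametrization) states that
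$$
\E\,(\lambda+v)^{-2j}=(\lambda+a)^{-j}(\lambda+b)^{-j},\qquad\lambda\ge0 .
$$
Applying it to each eigenvalue of $\rho$ gives $\E\,P^{2j}=I$. Since $R_v=T^{1/2}PT^{1/2}$,
$$
\Tr\bigl[(JR_v)^{2j}\bigr]=\Tr\bigl[(PQ)^{2j}\bigr]\le\Tr\bigl[(PQ^2P)^j\bigr]\le\Tr\bigl[P^{2j}Q^{2j}\bigr].
$$
The expectation of the right side is $\Tr[Q^{2j}]$. Finally, with $M=R_a^{1/2}JR_b^{1/2}$,
$$
\Tr[Q^{2j}]=\Tr[M^{2j}]\le\Tr\bigl[(MM^T)^j\bigr]=\Tr\bigl[(JR_aJR_b)^j\bigr].
$$
\qed

Now take $a=u/p$ and $b=u/\bar p$, so that $v=uc$ with $c=\beta/p+(1-\beta)/\bar p$. Integrating over $u$, we obtain
\begin{equation}\label{int}
\E[1/c]\int_0^\infty\Tr\bigl[(JR_u)^{2j}\bigr]\,du\le\int_0^\infty\Tr\bigl[(JR_{u/p}JR_{u/\bar p})^{j}\bigr]\,du .
\end{equation}
In the scalar case $\rho=J=1$, every step above is an equality. Comparing this case with (\ref{mom}), we see that $\E[1/c]=\mu_j^*/2$.

Let $s$ in (\ref{obs}) be the random reliability $\Theta^*$ of $\BSC(p)^*$. Then $\E\,s^{2j}=\mu_j^*$, and $\E[\ln2-h_s]=h(p)$ by Example 2. Hence (\ref{obs}), (\ref{damp}) and (\ref{int}) give
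\begin{equation}\label{key}
\E\,[\Gamma(\rho_+)+\Gamma(\rho_-)]\le\Gamma(\rho_\theta).
\end{equation}
For $p=0$, both sides equal $\Gamma(\rho)$. By homogeneity, (\ref{key}) holds for positive semidefinite $\rho$ of any trace.

If $\rho$ has rank 1, then (\ref{int}) reduces to the scalar case, and (\ref{key}) is an equality. For such $\rho$ of trace 1, observation through a channel $V$ lowers $\Gamma$ by $I_m(V)$, where $m=\Tr\rho J$. Thus any BMS channel that could replace $\BSC(p)^*$ in (\ref{key}) is at least as capable as $\BSC(p)^*$. In this sense our choice of dual channel is the best possible.

\subsection{Capacity duality theorem}

Let $(\Theta_l,\Theta_l^*)$, $1\le l\le n$, be independent copies of $(\Theta,\Theta^*)$. For $0\le i\le n$ and $y\in\{\pm1\}^i$, define a matrix indexed by $x,x'\in\CC^\perp$:
$$
A_y(x,x')=\frac1{|\CC^\perp|}\ \prod_{l\le i}\frac{\sqrt{(1+\Theta_l^*y_lx_l)(1+\Theta_l^*y_lx_l')}}{2}\ \prod_{l>i:\ x_l\ne x_l'}\Theta_l .
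$$
It arises from a constant matrix by observing the first $i$ coordinates and damping the rest, where for coordinate $l$ the matrix $J$ has diagonal entries $x_l$. These operations preserve positive semidefiniteness. They commute, since they act entrywise. Let
$$
\Gamma_i=\E\sum_{y\in\{\pm1\}^i}\Gamma(A_y).
$$

The quantities $\Gamma_i$ and $\Gamma_{i-1}$ differ only in whether coordinate $i$ is observed or damped. Fix $\Theta_i$ and all variables belonging to the other coordinates, and apply (\ref{key}) to the matrix in which coordinate $i$ is untouched. This shows that $\Gamma_i\le\Gamma_{i-1}$.

For $i=n$, the matrix $A_y$ has rank at most 1. Its diagonal entries are the joint probabilities of $x$ and $y$ when $\CC^\perp$ is used on $W^*$, given the reliabilities. Therefore $\Gamma_n=H(\CC^\perp|W^*)$.

For $i=0$, let $Z$ be the error pattern of $W$, and let $\chi_z(x)=\prod_{l:z_l=1}x_l$. Then
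$$
A(x,x')=|\CC^\perp|^{-1}\,\E\,[\chi_Z(x)\chi_Z(x')\mid\mathbf\Theta].
$$
Two characters $\chi_z,\chi_{z'}$ of $\CC^\perp$ are equal if $z+\CC=z'+\CC$, and orthogonal otherwise. So the eigenvalues of $A$ are the conditional probabilities of the cosets $Z+\CC$. (This is the Fourier duality that underlies \cite{R18,RP21}.) By (\ref{synd}), $\Gamma_0=D(\CC|W)$.

We have thus proved the first inequality below. The second follows from it by (\ref{diff}), since $|\CC||\CC^\perp|=2^n$ and $I(W)+I(W^*)=\ln 2$.

\head{Capacity duality theorem}. For every binary linear code $\CC$ and every BMS channel $W$,
$$
H(\CC^\perp|W^*)\le D(\CC|W),\qquad D(\CC^\perp|W^*)\le H(\CC|W).
$$
In particular, if a sequence of linear codes achieves capacity on $W$, then the sequence of dual codes achieves capacity on $W^*$. \qed

For a BEC, either $p=0$ or $a=b$ in every step, so equality holds and we recover erasure duality.

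\head{Example 3} (repetition code). Let $\CC=\CC^\perp$ be the $(2,1)$ repetition code, and let $W=\BSC(p)$. The theorem asserts that
$$
\sum_j a_j(1-\mu_j^*)^2\le\sum_j a_j\theta^{4j}.
$$
For $p=0.11$, the two sides are about $0.175$ and $0.199$. \qed

\section{Duals of high-rate codes}

When $p$ is small, $\BSC(p)^*$ is very noisy, except that a fraction $O(p)$ of its outputs are highly reliable. For an arbitrary input distribution, a reliable output may be worth any number of unreliable ones, since $h_m/(1-m^2)$ is unbounded. We now show that for linear codes on the Gaussian channel the exchange rate is bounded.

\subsection{Entropy and mean-square error}

Let $G_t$ be the channel $Y_i=\sqrt t\,X_i+N_i$, where the $N_i$ are independent standard Gaussian variables. We use the Brascamp--Lieb inequality \cite{BL76}: if $\Psi$ is smooth with positive definite Hessian, then under the probability density proportional to $e^{-\Psi}$, every bounded smooth function $g$ satisfies
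$$
\mathrm{Var}\,g\le\E\,[\nabla g^T(\nabla^2\Psi)^{-1}\nabla g].
$$

\head{Entropy bound for linear codes}. Let $X$ be uniform on a linear code $\DD$, or on a coset of $\DD$, and be sent over $G_t$. Then for each $i$,
$$
H(X_i|Y)\le\E\,\bigl(X_i-\E[X_i|Y]\bigr)^2 .
$$
\pf Changing signs of coordinates reduces a coset to $\DD$. We may assume that $X_i$ is not constant. Define
$$
f_\pm(y)=\sum_{x\in\DD:\ x_i=\pm1}e^{\sqrt t\langle x,y\rangle},\qquad \psi_\pm=\ln f_\pm,\qquad \ell=\half(\psi_+-\psi_-).
$$
The functions $\psi_\pm$ are convex, and $\E[X_i|Y]=\tanh\ell(Y)$. Consider the even function
$$
\Phi(\ell)=h_{\tanh\ell}\cosh\ell=\cosh\ell\,\ln(2\cosh\ell)-\ell\sinh\ell .
$$
Put $\delta=1/(1+e^{2\ell})$, $\alpha=-\ln\delta$ and $\bar\alpha=-\ln(1-\delta)$. Differentiation gives
$$
\Phi''=\Phi-1/\cosh\ell,\qquad \Phi+\Phi'=e^{\ell}\bar\alpha,\qquad \Phi-\Phi'=e^{-\ell}\alpha .
$$
Hence $|\Phi'|<\Phi$, and $\Phi'^2-\Phi\Phi''=h(\delta)-\alpha\bar\alpha$. The last quantity is positive, because
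$$
\frac{h(\delta)}{\alpha\bar\alpha}=\frac\delta{\bar\alpha}+\frac{1-\delta}\alpha>(1-\delta)+\delta=1 .
$$
Thus $\Phi=e^{-\phi}$, where $\phi$ is even, $|\phi'|<1$ and $\phi''>0$.

The density of $Y$ is proportional to $e^{-\|y\|^2/2}\sqrt{f_+f_-}\cosh\ell$. So the left side of the claimed inequality minus the right side is a positive multiple of
$$
\int e^{-\|y\|^2/2}\sqrt{f_+f_-}\;\Phi''(\ell)\,dy .
$$
Write $\sqrt{f_+f_-}=f_+f_-\,e^{-(\psi_++\psi_-)/2}$, and expand $f_+f_-$ as a sum over pairs $x,x'\in\DD$ with $x_i=1$, $x_i'=-1$. Each pair contributes
$$
\int\bigl(\phi'(\ell)^2-\phi''(\ell)\bigr)e^{-\Psi}dy,\qquad
\Psi=\half\|y\|^2-\sqrt t\langle x+x',y\rangle+\half(\psi_++\psi_-)+\phi(\ell).
$$
We show that each contribution is nonpositive. First,
$$
\nabla^2\Psi=I+\frac{1+\phi'}2\nabla^2\psi_++\frac{1-\phi'}2\nabla^2\psi_-+\phi''\,\nabla\ell\,\nabla\ell^T\ \succeq\ I+\phi''\,\nabla\ell\,\nabla\ell^T .
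$$
The Brascamp--Lieb inequality with $g=\phi'(\ell)$ therefore gives
$$
\mathrm{Var}\,\phi'(\ell)\le\E\,\frac{\phi''^2\|\nabla\ell\|^2}{1+\phi''\|\nabla\ell\|^2}\le\E\,\phi''(\ell).
$$
Second, change the sign of $y$ in the coordinates where $x$ and $x'$ differ. This fixes $\langle x+x',y\rangle$. It interchanges $f_+$ and $f_-$, because $xx'$ is a codeword whose $i$th coordinate is $-1$. Hence it preserves $\Psi$ and negates $\ell$, so $\E\,\phi'(\ell)=0$. It follows that $\E\,\phi'(\ell)^2\le\E\,\phi''(\ell)$. \qed

Let $F(t,u)$ be the equivocation of $\DD$ on $G_t$ when each bit is also revealed with probability $1-e^{-u}$. Given the revealed bits, $X$ is uniform on a coset of a linear code. By the I-MMSE formula \cite{GSV05}, $-2\,\partial F/\partial t$ is the sum of the $n$ minimum mean-square errors. By (\ref{pin}), $-\partial F/\partial u$ is the sum of the $n$ conditional entropies. So $2\,\partial F/\partial t\le\partial F/\partial u$, and
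\begin{equation}\label{trade}
F(t+2u,0)\le F(t,u).
\end{equation}
For $t=0$, this compares a Gaussian channel and a BEC with the same Bhattacharyya parameter. Such comparisons are the subject of \cite{SB26}, and we claim no novelty for that case. We need the case $t>0$.

\subsection{High-rate duality theorem}

Let $W=\BSC(p)$ with $0<p\le0.01$, and put $L=\ln(1/p)>4.6$. From (\ref{mom}),
$$
\frac{\mu_1^*}2=\frac{p\bar p}{\theta}\ln\frac{\bar p}p\le p(L+0.05),\qquad \mu_j^*\le\mu_2^*\le6p\quad(j\ge2).
$$
Therefore (\ref{Im}) gives
\begin{equation}\label{split}
I_m(W^*)\le p(L-2.95)(1-m^2)+6p\,h_m .
\end{equation}

For the Gaussian channel we have
$$
I_m(G_t)\le\frac t2(1-m^2),\qquad I(G_t)\ge\frac t2-\frac{t^2}2 .
$$
The first bound holds because the input has variance $1-m^2$. For the second, $t/2-I(G_t)$ is the divergence of the output from a standard Gaussian, which by Jensen's inequality is at most $\ln\cosh t\le t^2/2$.

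Choose $t=2p(L-2.6)$ and $1-e^{-u}=6p$, so that $u\le6.2p$. The function $e^{-L}(L-2.6)(2L+0.8)$ is decreasing and less than $0.21$ for $L\ge4.6$. Hence
$$
(1-6p)I(G_t)\ge\frac t2-\frac t2(6p+t)\ge p(L-2.81).
$$
By (\ref{Ilow}) and (\ref{split}), the channel $G_t$ with each bit revealed with probability $6p$ is more capable than $W^*$. Also,
$$
\half(t+2u)\le p(L+3.6)\le h(p)+3p .
$$
By (\ref{Ilow}) again, every BMS channel $V$ with $I(V)\ge h(p)+3p$ is more capable than $G_{t+2u}$. Taking $\DD=\CC^\perp$ in (\ref{trade}), we conclude that
$$
H(\CC^\perp|V)\le F(t+2u,0)\le F(t,u)\le H(\CC^\perp|W^*).
$$
Combining this with the capacity duality theorem, we obtain:

\head{High-rate duality theorem}. Let $0<p\le0.01$, and let $V$ be any BMS channel with $I(V)\ge h(p)+3p$. Then every binary linear code $\CC$ satisfies
$$
H(\CC^\perp|V)\le D(\CC|\BSC(p)).
$$
In particular, if a sequence of codes achieves capacity on $\BSC(p)$, then the dual codes, whose rate tends to $h(p)$, are decodable on $V$. \qed

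The relative excess capacity is $3p/h(p)\le3/\ln(1/p)$. Since the inequality holds at every block length, $p$ may also tend to zero with $n$, and then the relative loss vanishes.

\section{MacWilliams identities and decoding thresholds}

The usual way to prove that a code is good is to apply a union bound to its weight distribution. We now determine what such a proof for $\CC$ implies for $\CC^\perp$, when both codes are used on a BSC.

\subsection{Certified thresholds}

For $0<q<\half$, define
$$
E_q(\omega)=h(q)-\omega\ln2-(1-\omega)\,h\Bigl(\frac{q-\omega/2}{1-\omega}\Bigr),\qquad0\le\omega\le2q,
$$
and $E_q(\omega)=\infty$ for $\omega>2q$. Differentiation shows that $E_q(\omega)$ is nonincreasing in $q$, and that
\begin{equation}\label{Eprime}
E_q'(\omega)=-\half\ln\Bigl(1-\frac{(1-2q)^2}{(1-\omega)^2}\Bigr)>0 .
\end{equation}
If $Z,Z'$ are Bernoulli($q$) bits that differ with probability $\omega$, then $E_q(\omega)=h(\omega)-h(q)+I(Z;Z')$. Independent bits would differ with probability $\delta=2q(1-q)$. So the data processing inequality gives
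\begin{equation}\label{Elow}
E_q(\omega)\ge-h(q)-\omega\ln\delta-(1-\omega)\ln(1-\delta)\ge h(\omega)-h(q).
\end{equation}

We say that a sequence of codes is \emph{certified at $q$} if
$$
U_q(\CC)=\sum_{c\in\CC}e^{-nE_q(|c|/n)}=e^{o(n)}.
$$
This is the exponential form of the Poltyrev, or typical-pairs, bound \cite{P94,AJ01}; see also \cite{KH26}. By (\ref{Elow}), codes of rate $I(\BSC(p))$ whose weight distributions are at most $e^{o(n)}$ times binomial, such as random linear codes, are certified at $p$.

To see what certification means, let $z$ be uniform among words of weight $j\le qn$, and let $c$ have weight $w$. Then $|z+c|\le j$ only if $z$ has at least $w/2$ ones in the support of $c$. There are at most $2^w\exp[(n-w)h(\frac{j-w/2}{n-w})]$ such $z$, and none if $w>2j$. Since $\binom nj\ge e^{nh(j/n)}/(n+1)$, we have
\begin{equation}\label{list}
\E\,\#\{c\in\CC:|z+c|\le j\}\le(n+1)\,U_q(\CC).
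\end{equation}
So certified codes are decodable on $\BSC(q')$ for all $q'<q$. They are then decodable on $\BSC(q)$, since the equivocation increases by at most $n(h(q)-h(q'))$.

\head{Threshold duality theorem}. For $0<p<\half$, let $q^*$ be the largest $q\le\half$ such that
\begin{equation}\label{cond}
h(p)+h(q)\le\ln2\qquad\text{and}\qquad2\sqrt{q(1-q)}\le(1-2p)^2 .
\end{equation}
If a sequence of linear codes has rate tending to $I(\BSC(p))$ and is certified at $p$, then the dual codes are certified at $q^*$. For every $q\in(q^*,\half)$, there is such a sequence whose duals are not decodable on $\BSC(q)$.
\vspace{1ex}

We prove the two assertions in the next two subsections.

\subsection{The weight distribution of the dual code}

Let $B_w$ be the number of words of weight $w$ in $\CC^\perp$. Let $\kappa_j(w)=K_j(w)/\binom nj$ be the normalized Krawtchouk polynomial of degree $j$. By the MacWilliams identities, for $z$ uniform of weight $j$,
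$$
\E\,\#\{c\in\CC:|z+c|=j\}=\frac{\binom nj}{|\CC^\perp|}\sum_wB_w\,\kappa_j(w)^2 .
$$
Rao and Sprumont \cite{RS22} use this identity in the opposite direction. The method of bounding a single term is as in \cite{ABL01}. With (\ref{list}), it gives
\begin{equation}\label{Bw}
\ln B_w\le n\bigl(h(p)-h(j/n)\bigr)-2\ln|\kappa_j(w)|+o(n),
\end{equation}
uniformly in $w$ and in $j\le pn$.

We need a standard lower bound on $\kappa_j$ (cf.\ \cite{KL95}). For $0\le s\le p$, put $\theta=1-2s$ and $\omega_s=\half-\sqrt{s(1-s)}$. For $0\le\omega\le\omega_s$, let $r=r_s(\omega)$ be the larger root of
$$
(1-\omega)r+\omega/r=\theta .
$$
It is positive and nonincreasing in $\omega$, with $r_s(0)=\theta$. For $s=j/n$, the recurrence
$$
(n-w)\kappa_j(w+1)=(n-2j)\kappa_j(w)-w\kappa_j(w-1)
$$
shows by induction that $\kappa_j(w+1)/\kappa_j(w)\ge r_s(w/n)$ for $w\le n\omega_s$. In this range, therefore,
$$
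-2\ln\kappa_j(w)\le n\,b_s(w/n),\qquad b_s(\omega)=-2\int_0^\omega\ln r_s(\nu)\,d\nu .
$$
If $y$ is the smaller root, then differentiation verifies that
$$
b_s(\omega)=2\bigl[h(\omega)+\omega\ln y-(1-s)\ln(1+y)-s\ln(1-y)\bigr].
$$
At $\omega=\omega_s$ the roots coincide, so that $\omega=y^2/(1+y^2)$ and $s=(1-y)^2/(2+2y^2)$. Substitution gives
\begin{equation}\label{edge}
b_s(\omega_s)=h(\omega_s)+h(s)-\ln2 .
\end{equation}
The function $b_s(\omega)$ is uniformly continuous on its domain, so rounding $sn$ down to an integer costs only $o(n)$ below.

Let $q=q^*$ and $\omega=w/n$. We must show that $\ln B_w\le nE_q(\omega)+o(n)$. Since $|\kappa_j(n-w)|=|\kappa_j(w)|$ and $E_q$ is increasing, it suffices to bound the right side of (\ref{Bw}) for $\omega\le\half$.

If $\omega_p\le\omega\le\half$, choose $s\le p$ with $\omega_s=\omega$, and take $j=\lfloor sn\rfloor$. By (\ref{edge}), (\ref{cond}) and (\ref{Elow}), the exponent in (\ref{Bw}) is at most
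$$
h(\omega)+h(p)-\ln2\le h(\omega)-h(q)\le E_q(\omega).
$$

If $\omega\le\omega_p$, take $j=\lfloor pn\rfloor$. We must show that $d=E_q-b_p$ is nonnegative on $[0,\min(\omega_p,2q)]$. Now $\theta=1-2p$ and $1-\omega=(1-\theta r)/(1-r^2)$. By (\ref{Eprime}), $d'(\omega)\ge0$ if and only if
\begin{equation}\label{cross}
(1-2q)^2\ge(1-r^4)(1-\omega)^2=\frac{(1+r^2)(1-\theta r)^2}{1-r^2}.
\end{equation}
The derivative of the last expression with respect to $r$ has the sign of $2r/(1+2r^2-r^4)-\theta$, which is increasing in $r$. So (\ref{cross}) holds on an interval of values of $\omega$. By the second condition in (\ref{cond}), this interval contains $\omega=0$, where $d=0$.

If $2q\le\omega_p$, then the interval also contains $2q$, and $d$ is nondecreasing throughout. Otherwise $d$ first increases and then decreases, and $d(\omega_p)\ge0$ by the previous case. Either way $d\ge0$, which proves the first assertion.

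\subsection{Sharpness and the critical rate}

Let $q>q^*$. If $h(p)+h(q)>\ln2$, then the dual rate exceeds the capacity of $\BSC(q)$, and random linear codes prove the second assertion. So suppose that $\zeta=2\sqrt{q(1-q)}$ exceeds $\theta^2=(1-2p)^2$. Fix an even integer $L\ge\ln2/h(p)$ so large that
$$
\frac{\zeta^L\ln2}{L+1}>\theta^{2L}.
$$
Divide $n=mL$ coordinates into $m$ blocks of length $L$, and put
$$
k=\lceil nh(p)/\ln2\rceil,\qquad N=\lceil m\log_2(1+\theta^{2L})\rceil .
$$
Let $\CC^\perp$ be generated by $k$ independent random words. The first $m-N$ are uniform among the words that are constant on each block, and the others are uniform among all words.

A nonzero word lies in $\CC$ with probability $2^{-k+m-N}$ if all its blocks have even weight, and with probability $2^{-k}$ otherwise. By (\ref{Elow}), $e^{-nE_p(|c|/n)}$ is at most $e^{nh(p)}$ times the probability of $c$ under independent Bernoulli($2p\bar p$) bits. Under this law, all blocks are even with probability $2^{-m}(1+\theta^{2L})^m$. Hence
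$$
\E\,U_p(\CC)\le1+e^{nh(p)}2^{-k}\bigl(1+2^{-N}(1+\theta^{2L})^m\bigr)\le3 .
$$
The generators are linearly independent with probability tending to 1. For large $m$ we may therefore fix independent generators with $U_p(\CC)\le6$. These codes have the required rate and are certified at $p$.

Now let $Z$ be the error pattern of $\BSC(q)$, with distribution $\pi$. Then
$$
H(\CC^\perp|\BSC(q))=\E\ln\sum_{x\in\CC^\perp}\frac{\pi(Z+x)}{\pi(Z)} .
$$
Let $M$ be the number of blocks that contain at least $L/2$ errors, so $\E M\ge m\zeta^L/(L+1)$. At least $2^{M-N}$ words of $\CC^\perp$ are constant on each block and vanish outside these $M$ blocks. Each of them contributes at least 1 to the sum. Thus the equivocation is at least $(\E M-N)\ln2$, which grows linearly in $n$. This completes the proof. \qed

It remains to ask when $q^*$ is the Shannon limit of the dual code. This happens exactly when
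$$
\Lambda(\theta)=h_\theta+h_{\sqrt{1-\theta^4}}-\ln2
$$
is nonnegative. We have $\Lambda(0)=\Lambda(1)=0$, and
$$
\frac{\Lambda'(\theta)}{\theta}=2\int_0^\infty\frac{\theta^2\,dv}{1+\theta^2\cosh v}-\sum_{j\ge0}\frac{\theta^{2j}}{2j+1}.
$$
The right side is strictly concave in $\theta^2$, and negative near both endpoints. So $\Lambda$ has a single zero in $(0,1)$, where it changes from negative to positive. Numerically, this zero corresponds to
$$
p_0=0.0815\ldots,\qquad R_0=1-h(p_0)/\ln2=0.592\ldots\text{ bits per symbol}.
$$
Thus the duals of certified capacity-achieving codes of rate $R$ are guaranteed to achieve capacity on the BSC if and only if $R\ge R_0$.

\head{Example 4} (rates $1/2$ and $2/3$). At rate $1/2$, we have $q^*\approx0.103$, slightly below the Shannon limit of $0.110$. At rate $2/3$, the duals of certified capacity-achieving codes always achieve capacity on the BSC. \qed

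In conclusion, the dual of every capacity-achieving binary linear code achieves capacity on an explicit classical channel. We conjecture that when the original channel is a BSC and the rate is at least $R_0$, the dual code also achieves capacity on a BSC. We have proved this for certified codes, and for all codes up to a relative loss that vanishes as the rate tends to 1. The general case remains open.

\end{document}
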